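\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ta}{\tilde{a}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\cp}{cap}

\title{Optimal Approximate Trace Reconstruction\\ of Worst-Case Strings from Few Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{trace} of a string $x\in\{0,1\}^n$ is what remains after every bit is deleted independently with probability $\delta$. In \emph{approximate trace reconstruction} we receive $M$ traces and must output a string close to $x$ in edit distance. A single trace is at expected distance $\delta n$. For random strings a few more traces reduce this error drastically, and it has been open what they can achieve for worst-case strings. We show that the optimal worst-case expected error is $\Theta(\delta n/M)$ for every $M\le 1/(\delta\log^4(1/\delta))$ and all $n\ge 102M/\delta$. In particular, every string can be recovered to within edit distance $O(\delta^2\log^4(1/\delta)\,n)$ from $1/\delta$ traces, however large $n$ is. Our algorithm runs in polynomial time whenever $\delta$ is fixed or $M\le\delta^{-1+\Omega(1)}$.
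\end{abstract}

\section{Introduction}

\emph{Trace reconstruction} asks how well a string can be learned from copies in which random symbols have gone missing. The copies do not show where the losses occurred, so they must be aligned before their information can be combined.

To be precise, let $x\in\{0,1\}^n$ be unknown and let $\delta\in(0,1)$ be known. A \emph{trace} of $x$ is the subsequence that is left when each bit is deleted with probability $\delta$, independently of the others. Given $M$ independent traces, we would like to output a string $\hat x$ for which the edit distance $\ED(\hat x,x)$ is small.

For exact recovery, the number of traces must grow quickly with $n$. At constant $\delta$, Burudgunte, Valiant and Wang~\cite{BVW26} recently showed that quasipolynomially many traces suffice. Subsequent preprints give a quasipolynomial-time algorithm~\cite{Ope26b} and a lower bound of $n^{\Omega(\log\log n)}$ traces~\cite{Ope26a}. With only a few traces one has to settle for an approximation, a relaxation proposed by Mitzenmacher~\cite{Mit09}.

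When $x$ is uniformly random, the approximate problem is well understood. Chakraborty, Das and Krauthgamer~\cite{CDK21} reduce the trivial error $\delta n$ to $O(\delta^2\log(1/\delta)\,n)$ with three traces, in a model that also has insertions. Chase and Peres~\cite{CP21} reach error $\eps n$ with $O_{\delta,\eps}(1)$ traces. Chen, De, Lee, Servedio and Sinha~\cite{CDLSS22} show that the optimal error is $(\delta M)^{\Theta(M)}n$ in the \emph{few traces} regime $M\le\Theta(1/\delta)$. These algorithms rely on different parts of a random string looking different. Both \cite{CDK21} and \cite{CDLSS22} pose the case of an arbitrary string as an open problem. To our knowledge, no algorithm was known to reach error $o(\delta)\cdot n$ on all strings, as $\delta\to0$, with a number of traces independent of $n$.

\paragraph{Main Result}
We solve the worst-case problem for the deletion channel in the few traces regime.

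\begin{theorem}\label{thm:main}
There is an algorithm that, given $n\ge2$, $\delta\le1/2$ and $M$ traces of an arbitrary string $x\in\{0,1\}^n$, runs in time $M\cdot n^{O(\log(1/\delta))}$ and outputs $\hat x$ with
\[
\E[\ED(\hat x,x)]=O\left(\frac{\delta n}{M}+\delta^2\log^4(1/\delta)\,n\right).
\]
For every fixed $\gamma\in(0,1)$, a variant runs in time $M\cdot n^{O(1/\gamma)}$ and has expected error $O_\gamma(\delta n/M+\delta^{2-\gamma}n)$.
\end{theorem}

The first term cannot be improved.

\begin{theorem}\label{thm:lower}
Let $\delta\le1/2$ and $n\ge102M/\delta$. For every algorithm using $M$ traces, there is an $x\in\{0,1\}^n$ on which $\E[\ED(\hat x,x)]=\Omega(\delta n/M)$.
\end{theorem}

Thus the optimal error is $\Theta(\delta n/M)$ for $M\le1/(\delta\log^4(1/\delta))$, and it is determined up to a factor $O(\log^4(1/\delta))$ for all $M\le1/\delta$. It decays like $1/M$, whereas for random strings it decays exponentially. Long runs are the only reason that so many traces are needed. If no run of $x$ is longer than $\delta^{-1+\gamma}$, our proof gives error $O_\gamma(\delta^{2-\gamma}n)$ from $O(1/\gamma)$ traces. We do not determine the optimal error for $M\gg1/\delta$, and we do not treat insertions.

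\paragraph{Comparison to Related Work}
Two earlier papers give approximation guarantees for strings that are not random. Davies et al.~\cite{DRRS21} obtain error $n/\mathrm{polylog}(n)$ from $\mathrm{polylog}(n)$ traces, under assumptions on run lengths or densities. Chen et al.~\cite{CDLSS23} allow arbitrary strings and use one trace. For small $\delta$, they output an $n$-bit string whose longest common subsequence with $x$ has expected length at least $(1-\delta+\delta^2/2-O(\delta^3)-o(1))n$. This improves the trivial bound in the second-order term. They too ask for positive results with several traces.

Our starting point is the work of Aamand, Liu and Narayanan~\cite{ALN25} on \emph{exact} reconstruction of strings whose ones are separated by polylogarithmically many zeros. They align each one in a trace to the earliest plausible location. They then show by an amortized induction that falling $k$ steps behind has probability $(C\delta)^k$, because a place where the two sequences disagree also helps the alignment to correct itself. Notably, their bound holds for an arbitrary pair of sequences. We prove a bound of this kind for the greedy embedding of a trace into an arbitrary string. We use it for a different purpose, namely to rule out all wrong hypotheses simultaneously.

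Several other ingredients have precedents. Batu et al.~\cite{BKKM04} first recover the run structure and then the run lengths, for $\delta\le n^{-1/2-\eps}$. Aligning all traces to one reference trace is done in~\cite{CDK21,CDLSS22}. Shortest common supersequences have been used as a reconstruction heuristic~\cite{SYSY24}, and runs and alternating stretches are known to be the main sources of error when decoding from two traces~\cite{SYY20}. Our proofs use no results from these papers.

\subsection{Technical Contributions}\label{sec:overview}

A worst-case string may be periodic or nearly periodic, and then the true alignment of its traces cannot be identified. Moreover, $n$ is unbounded in terms of $M$ and $\delta$, so every unlikely deletion pattern occurs somewhere. We therefore never try to find the true alignment. Each of our two phases minimizes a global objective, and we show that a minimizer can be misaligned only in ways that hardly affect the output.

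\paragraph{The greedy embedding.}
Suppose first that all runs of $x$ are much shorter than $1/\delta$. Fix a string $z$ with $|z|\le n$, and embed a trace into $z$ by sending each bit to the earliest available position. Where $x$ and $z$ agree, a deletion gains nothing, since the embedding skips the corresponding bit of $z$. The exceptions require two deletions in neighboring runs and occur at rate $O(\delta^2)$. Where $x$ and $z$ disagree, a deletion may gain a position, but it is far more likely that the embedding loses one. Lemma~\ref{lem:main} turns this into a bound on the probability that the trace fits into $z$, which is exponentially small in $\ED(x,z)$ once that distance is well above $\delta^2n$. With a few traces, the bound beats the number of candidates $z$. Hence a shortest common supersequence of the traces is close to $x$.

\paragraph{Coarse estimation.}
For general $x$ we cap all runs at a length $R$ slightly below $1/\delta$. When a short run vanishes between two long ones, the long runs merge and capping loses up to $R$ further bits. We let the algorithm split long runs at a price. The price is low enough that undoing all true merges is cheap, and high enough to pay for a union bound over the splits. This phase recovers almost everything except the lengths of the long runs.

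\paragraph{Fine estimation.}
A run of length $a$ is observed with variance about $\delta a$. If we could find it in all $M$ traces, then averaging and rounding would leave an expected error of $O(\delta a/M)$, for a total of $O(\delta n/M)$. To find runs of length about $r$, it is enough to know positions to within a small fraction of $r$. One offset stays that accurate for about $r^2/\delta$ positions, so there are few alignments to consider. We choose one by least squares. Pairing two runs whose true lengths differ by $\Delta$ adds about $\Delta^2$ to the expected cost, and there are too few alignments for the noise to make up for this. The chosen alignment may pair a run with a distant one, but almost always with one of the same length.

\paragraph{Road map}
Section~\ref{sec:notation} fixes notation and parameters. Section~\ref{sec:alignment} analyzes the greedy embedding. Section~\ref{sec:algorithm} presents the two phases and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

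\section{Notation}\label{sec:notation}

\begin{itemize}
\item A \emph{matching} between two strings is an order-preserving pairing of some positions that carry equal symbols. Its \emph{cost} is the total number of unmatched positions in the two strings, and $\ED$ is the minimum cost. Allowing substitutions would change $\ED$ by a factor of at most $2$.
\item We write $v\preceq z$ if $v$ is a subsequence of $z$. The \emph{greedy embedding} sends each symbol of $v$ to its first occurrence in $z$ after the image of the previous symbol. It succeeds exactly when $v\preceq z$.
\item A \emph{run} is a maximal block of equal bits. Its \emph{start} is the number of bits that precede it. The runs of $x$ have lengths $a_1,a_2,\dots$. In a given trace, run $i$ retains $\ta_i$ bits and loses $d_i=a_i-\ta_i$. It \emph{vanishes} if $\ta_i=0$, and otherwise it \emph{survives}.
\item We set $p=1-\delta$ and $s^+=\max(s,0)$.
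\end{itemize}

In Sections~\ref{sec:alignment} and~\ref{sec:algorithm} we assume that $\delta$ is below a sufficiently small absolute constant $c_0$, which we have not tried to optimize. We fix a parameter $q$ with $5\le q\le\delta^{-1/10}$ and define
\[
R=\left\lfloor\frac1{q^3\delta}\right\rfloor,\qquad k=\lceil8\log_q(1/\delta)\rceil,\qquad L=100\ln(1/\delta),\qquad \eta=q^6L^3\delta^2n .
\]
Then $\delta^{-1/2}\le R\le1/\delta$ and $k\le L$. We write $\cp(y)$ for the string obtained from $y$ by shortening every run of length greater than $R$ to length $R$. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise.

\section{Main Alignment Procedure}\label{sec:alignment}

\subsection{Description and Main Lemma}

In this section only, $a_1,\dots,a_t\le R$ are the run lengths of an arbitrary binary string $u$. Let $d_1,\dots,d_t$ be independent nonnegative random integers, where $d_i$ is stochastically dominated by $\Bin(a_i,\delta)$. Let $v$ be obtained from $u$ by deleting the last $d_i$ bits of run $i$, for each $i$. We regard the bits of $v$ as positions of $u$.

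Let $z$ be any fixed binary string. If $v\preceq z$, let $D(u,v,z)$ be the least cost of a matching between $u$ and $z$ that extends the greedy embedding of $v$. Note that $D(u,v,z)\ge\ED(u,z)$. Define
\[
X(u,v,z)=\begin{cases}q^{\frac12D(u,v,z)-\frac32(|z|-|u|)}&\text{if }v\preceq z,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:main}
For all such $u$ and $z$, we have $\E[X(u,v,z)]\le\exp\big(4q^4\delta^2(|u|+1)\big)$.
\end{lemma}

For example, if $|z|\le|u|$, then $\Pr[v\preceq z]\le e^{4q^4\delta^2(|u|+1)}q^{-\ED(u,z)/2}$. No aperiodicity or similarity of the two strings is assumed.

\subsection{Proof of Lemma~\ref{lem:main}}

\begin{proof}
If a matching leaves $A$ positions of $u$ and $B$ positions of $z$ unmatched, then $B-A=|z|-|u|$, and so $2A-B=\frac12(A+B)-\frac32(|z|-|u|)$. It is therefore enough to construct some extension of the greedy embedding and to bound the expectation of $q^{2A-B}$, counted as $0$ when the embedding fails.

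Add one new symbol at the front of both $u$ and $z$, and another at the end. These form runs $0$ and $t+1$ of $u$, have length $1$, and are never deleted. We proceed in rounds, one for each surviving run $i\le t$.

When the round for run $i$ begins, the first symbol of that run has already been placed in $z$. We reveal $d=d_i$ and the index $i'$ of the next surviving run. Let $e$ be the total length of the runs strictly between $i$ and $i'$. We continue the greedy embedding up to and including the first symbol of run $i'$. The round \emph{owns} the positions of $u$ from the first symbol of run $i$ up to, but not including, the first symbol of run $i'$. It likewise owns the positions of $z$ from the image of the former up to, but not including, the image of the latter. We may match further owned positions to each other. If $A'$ owned positions of $u$ and $B'$ owned positions of $z$ stay unmatched, the \emph{factor} of the round is $q^{2A'-B'}$. If the embedding fails, the factor is $0$ and we stop. The product of the factors is $q^{2A-B}$.

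Condition on the previous rounds, and write $a=a_i$. All we know about runs $i,i+1,\dots$ is that $d_i<a$, which makes $d_i$ stochastically smaller. Hence $d$ and $e$ are independent and $\Pr[d=s]\le(a\delta)^s$. Also $\Pr[e=s]\le\delta^s$, because $e=s$ requires specific runs of total length $s$ to vanish. The factor is always at most $q^{2(d+e)}$. So the outcome $(d,e)$ contributes at most $\lambda^d\mu^e$ to the expected factor, where
\[
\lambda=a\delta q^2\le1/q,\qquad \mu=\delta q^2\le\lambda .
\]
Now compare the next $a+1$ symbols of $u$ and of $z$, beginning at the first owned positions. In $u$, these are run $i$ and the first symbol of run $i+1$.

\emph{Case 1: they disagree, or $z$ has fewer than $a+1$ symbols left.} If $d=e=0$, the embedding either fails or skips a position of $z$, so the factor is at most $1/q$. Since $q\ge5$, the expected factor is at most
\[
\frac1q+\sum_{(d,e)\ne(0,0)}\lambda^d\mu^e\le\frac1q+\Big(1-\frac1q\Big)^{-2}-1<1 .
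\]

\emph{Case 2: they agree.} If $e=0$, the retained symbols of run $i$ go to the first $a-d$ of these positions of $z$, and the first symbol of run $i+1$ goes to position $a+1$. We match the $d$ deleted bits to the $d$ skipped ones, and the factor is $1$. If $(d,e)=(0,1)$, then run $i+1$ is a single vanished bit and $i'=i+2$. The symbols of runs $i+1$ and $i+2$ differ, so the embedding skips position $a+1$. We match that position to the vanished bit, and the factor is at most $1$. Every other outcome has $e\ge1$ and $d+e\ge2$. The expected factor is thus at most
\[
1+\frac{\lambda\mu+\mu^2}{(1-\lambda)(1-\mu)}\le1+4\lambda\mu=1+4q^4\delta^2a .
\]

By backward induction on $i$, the expected product of the factors is at most $\prod_{i=0}^t(1+4q^4\delta^2a_i)$, which gives the lemma.
\end{proof}

\section{Full algorithm/analysis}\label{sec:algorithm}

Let $y_1,\dots,y_M$ be the traces, and assume for now that $M\ge k$. We call $y_1$ the \emph{reference} trace. In any trace, we divide the $d_i$ deletions in run $i$ into those that capping leaves visible and those that it hides:
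\[
\psi_i=\min(a_i,R)-\min(\ta_i,R),\qquad h_i=d_i-\psi_i=\big(a_i-\max(\ta_i,R)\big)^+ .
\]
From now on, $h_i$ always refers to the reference trace.

The coarse phase repairs the visible deletions. The fine phase computes an integer $g_Y\ge0$ for each run $Y$ of $y_1$, as an estimate of its number of hidden deletions. For the analysis, put $g_i=g_Y$ if the first bit of $Y$ comes from run $i$ of $x$, and $g_i=0$ if there is no such $Y$.

\subsection{Coarse estimation}

A run of a trace is \emph{long} if its length exceeds $R$. A \emph{splitting} of a trace is obtained by choosing some pairs of adjacent bits inside long runs and inserting the opposite bit between them. We call the inserted bits \emph{separators}. They cut each long run into one or more \emph{pieces}.

\begin{algorithm}[ht]
\caption{Coarse estimation and assembly of the output}\label{alg:coarse}
\begin{algorithmic}[1]
\Procedure{Coarse}{$y_1,\dots,y_k,(g_Y)_Y$}
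\State Choose splittings $w_j$ of $y_j$, with $m_j$ separators, and a string $z$ with $\cp(w_j)\preceq z$ for all $j\le k$, so as to minimize $\sum_{j=1}^k\big(|z|-|\cp(w_j)|+km_j\big)$.
\State Embed $\cp(w_1)$ greedily into $z$. The \emph{anchor} of a run of $w_1$ is the image of the first bit of the corresponding run of $\cp(w_1)$.
\State For each run of $w_1$, of length $\ell$ say, insert $(\ell-R)^+$ copies of its bit into $z$ just before its anchor.
\State For each run $Y$ of $y_1$, insert $g_Y$ further copies of its bit just before its anchor (that of its first piece, if $Y$ was split).
\State \textbf{Return} the resulting string $\hat x$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

The minimization takes time $n^{O(k)}$. Indeed, the strings $\cp(w_j)$ are generated, with weight $km_j$, by an automaton whose state records the position in $y_j$ and the length of the current piece. We compute a shortest path in the product of these $k$ automata, where each bit of $z$ is charged the number of automata that skip it.

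The \emph{span} of a run $Y$ of a trace consists of the runs of $x$ from the first to the last one that contributes a bit to $Y$. We call $Y$ \emph{merged} if its span has more than one run. Let $H$ be the number of deleted bits that lie in spans of long merged runs.

\begin{lemma}\label{lem:merges}
$\E[H]\le4\delta^2n+2\delta n/R=O(q^3\delta^2n)$.
\end{lemma}

\begin{proof}
The expected number of deleted bits in runs $i$ for which one of the runs $i\pm1,i\pm2$ vanishes is at most $4\delta^2n$. Consider any other bit counted by $H$, in run $i$ say. Every run that contributes to a merged run has a vanished neighbor, so run $i$ itself vanishes. The span then consists of exactly the runs $i-1,i,i+1$, which forces $a_{i-1}+a_{i+1}>R$. At most $2n/R$ indices satisfy this inequality, and each contributes at most $a_i\delta^{a_i}\le\delta$ in expectation.
\end{proof}

To apply Lemma~\ref{lem:main}, we view a split trace as a trace of a slightly modified source. A \emph{script} $\sigma$ specifies a set of positions of $x$ to remove, and a set of positions after each of which one given bit is inserted. Let $|\sigma|$ be the number of operations and $x^\sigma$ the resulting string. The deletions that produced a trace also act on $x^\sigma$, where inserted bits are always retained.

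Put $u^\sigma=\cp(x^\sigma)$. If a run of $x^\sigma$ has length $a$ and retains $\ta$ bits, keep the first $\min(\ta,R)$ bits of the corresponding run of $u^\sigma$. Call the result $v^\sigma$. The loss $\min(a,R)-\min(\ta,R)$ is at most the number of deletions among the first $\min(a,R)$ bits of the run. Therefore, for each \emph{fixed} script, the pair $(u^\sigma,v^\sigma)$ satisfies the assumptions of Section~\ref{sec:alignment}.

Given a splitting $w$ of a trace $y$ with $m$ separators, define its script $\sigma$ as follows. Remove all vanished runs in spans of long merged runs, and insert each separator directly after the bit of $x$ that precedes it in $w$. The retained bits of $x^\sigma$ then spell $w$. Each piece of a long run of $y$ comes from a single run of $x^\sigma$, and the runs of $x$ outside the spans of long runs remain runs of $x^\sigma$. Hence $v^\sigma=\cp(w)$.

Let $\Psi\ge0$ be the total loss of the runs of $u^\sigma$ that correspond to pieces. A run $i$ that forms a long run of $y$ by itself has $\psi_i=0$, and the $\psi_i$ in spans of long merged runs sum to at most $H$. We conclude that
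\begin{equation}\label{eq:script}
|\sigma|\le H+m,\qquad |u^\sigma|-|\cp(w)|\ge\sum_i\psi_i-H+\Psi .
\end{equation}

Now let $z,w_1,\dots,w_k$ be the minimizer found by Algorithm~\ref{alg:coarse}. Let $\sigma_j,u_j,v_j,H_j,\Psi_j$ be the objects above for the splitting $w_j$ of $y_j$, and put $D_j=D(u_j,v_j,z)$.

\begin{lemma}\label{lem:minimizer}
$\E\big[\sum_{j=1}^k(D_j+m_j+\Psi_j)\big]=O(\eta)$.
\end{lemma}

\begin{proof}
We first compare the minimizer with a feasible solution. Split every long merged run of $y_j$ at each junction between two contributing runs of $x$. Each separator can be identified with a bit of a vanished run at that junction, so there are at most $H_j$ separators. After capping, this splitting consists of the separators and of $\min(\ta_i,R)$ bits from each run $i$. It is therefore a subsequence of $\cp(x)$ that misses at most $\sum_i\psi_i$ bits. The minimizer does at least as well as these splittings together with $\cp(x)$. By~\eqref{eq:script}, the sums $\sum_i\psi_i$ cancel, leaving
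\begin{equation}\label{eq:optimal}
\sum_j(|z|-|u_j|)\le\sum_j\big((k+1)H_j-km_j-\Psi_j\big).
\end{equation}

Next let $\theta=q^{-k/4}\le\delta^2$, and define
\[
Z=\sum_{\sigma'_1,\dots,\sigma'_k}\ \sum_{z'}\ \prod_{j=1}^k\theta^{|\sigma'_j|+\ED(u^{\sigma'_j},z')/k}\,X\big(u^{\sigma'_j},v_j^{\sigma'_j},z'\big).
\]
Here the sums range over all scripts and all binary strings, and $v_j^{\sigma}$ is formed using the deletions of the $j$th trace. We always have $|u^\sigma|\le2n$. By independence of the traces and Lemma~\ref{lem:main}, the product of the $k$ factors $X$ in any fixed term has expectation at most $\exp(12kq^4\delta^2n)$. The AM--GM inequality gives
\[
\sum_{z'}\prod_j\theta^{\ED(u^{\sigma'_j},z')/k}\le\frac1k\sum_j\sum_{z'}\theta^{\ED(u^{\sigma'_j},z')}\le(1+\theta)^{2n}(1-2\theta)^{-(2n+1)},
\]
where the last step enumerates the deleted positions and the strings inserted in each gap. Also $\sum_\sigma\theta^{|\sigma|}\le(1+\theta)^n(1+2\theta)^n$. By Jensen's inequality,
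\[
\E[\log_qZ]\le\log_q\E[Z]=O(kq^4\delta^2n).
\]

On the other hand, $Z$ is at least the term that belongs to the minimizer. Using $\ED(u_j,z)\le D_j$, and then~\eqref{eq:script} and~\eqref{eq:optimal}, we get
\[
\log_qZ\ge\sum_j\Big(\frac{D_j}4-\frac k4|\sigma_j|-\frac32(|z|-|u_j|)\Big)\ge\sum_j\Big(\frac{D_j}4+m_j+\Psi_j-4kH_j\Big).
\]
Taking expectations and applying Lemma~\ref{lem:merges} bounds the quantity in the statement by $O(k^2q^4\delta^2n)=O(\eta)$.
\end{proof}

\begin{theorem}[Coarse Estimation]\label{thm:coarse}
There is a random variable $Q$ with $\E[Q]=O(\eta)$ such that, for every choice of the integers $g_Y\ge0$, the output of Algorithm~\ref{alg:coarse} satisfies
\[
\ED(\hat x,x)\le Q+\sum_i|g_i-h_i| .
\]
\end{theorem}

\begin{proof}
The matching of cost $D_1$ between $u_1$ and $z$ extends the greedy embedding, so it matches every anchor to the corresponding bit of $v_1$. Make the algorithm's insertions in $u_1$ as well, just before those bits. The inserted bits can be matched to each other, so the result is within distance $D_1$ of $\hat x$. Delete its $m_1$ separators, and compare what remains with $x$ part by part.

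A run $i$ outside the spans of long runs of $y_1$ has $\ta_i\le R$. It has become a block of $\min(a_i,R)+g_i=a_i-h_i+g_i$ equal bits, which costs $|g_i-h_i|$.

The span of a long run $Y$ has become a block of $|Y|+\Psi_Y+g_Y$ equal bits, where $\Psi_Y$ is the contribution of its pieces to $\Psi_1$. Let $i$ be the first run of the span. If $Y$ is not merged, then $|Y|=a_i-h_i$, and the cost is at most $\Psi_Y+|g_i-h_i|$. If $Y$ is merged, then its span consists of $Y$ and some number $H_Y\ge h_i$ of deleted bits. The cost is then at most $H_Y+\Psi_Y+g_i\le2H_Y+\Psi_Y+|g_i-h_i|$.

So we may take $Q=D_1+m_1+\Psi_1+2H_1$ and apply Lemmas~\ref{lem:merges} and~\ref{lem:minimizer}.
\end{proof}

If $x$ has no run longer than $R$, then every $h_i$ is zero. In that case, taking every $g_Y=0$ already gives expected error $O(\eta)$ from $k$ traces.

\subsection{Fine estimation}

A \emph{scale} is a number $r\in\{R/2,R,2R,4R,\dots\}$ with $r\le\delta^{-3}$. There are $O(L)$ scales. For a scale $r$, define
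\[
\tau=300L\sqrt{1+\delta r},\qquad S=\left\lfloor\frac{r^2}{10^6\delta L}\right\rfloor,\qquad J=\lfloor n/S\rfloor .
\]
We have $\tau/r=O(L/R)$, so $\tau\le r/4$. Also $r\le S\le\delta^{-7}$. We will repeatedly use that
\begin{equation}\label{eq:budget}
\frac{\tau^2\delta n}{r}+\frac{\tau^3n}{r^2}+\frac{\tau^2L\sqrt\delta\,n}{r^{3/2}}=O(\eta).
\end{equation}
To check this, put $\rho=\delta r\ge q^{-3}/4$. The three terms are $O(L^3\delta^2n)$ times $(1+\rho)/\rho$, $(1+\rho)^{3/2}/\rho^2$ and $(1+\rho)/\rho^{3/2}$, respectively, and each of these is $O(q^6)$.

Let $\omega$ be the continuous function that equals $1$ on $[r,3r]$, equals $0$ outside $(r/2,4r)$, and is linear on the two remaining intervals. It is $(2/r)$-Lipschitz. The \emph{weight} of a run $Y$ is $\omega(|Y|)$.

We align the reference trace $y=y_1$ with another trace $y'$ by choosing integer \emph{cuts}
\[
0=P_0\le P_1\le\dots\le P_{J+1}=|y'| .
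\]
A run of $y$ with start $bS+s$, where $0\le s<S$, belongs to \emph{block} $b$. If such a run $Y$ has positive weight, its \emph{partner} is the run $Y'$ of $y'$, if there is one, such that
\begin{itemize}
\item the start of $Y'$ lies in $[P_b,P_{b+1})$ and is within $r/100$ of $P_b+s$, and
\item the lengths of $Y$ and $Y'$ differ by at most $\tau$.
\end{itemize}
All runs involved have length in $[r/4,5r]$. So a run has at most one partner, and distinct runs have distinct partners. Runs of weight zero have no partner. The \emph{cost} of the cuts is $\sum_Y\omega(|Y|)\kappa_Y$, where $\kappa_Y=(|Y|-|Y'|)^2$ if $Y$ has partner $Y'$, and $\kappa_Y=\tau^2$ if it has none. The contribution of block $b$ depends only on $P_b$ and $P_{b+1}$, so dynamic programming minimizes the cost in polynomial time.

\begin{algorithm}[ht]
\caption{Fine estimation of the hidden deletions}\label{alg:fine}
\begin{algorithmic}[1]
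\Procedure{Fine}{$y_1,\dots,y_M$}
\For{each scale $r\le n$}
  \For{$j=2$ to $M$}
    \State Find cuts of minimum cost for the pair $(y_1,y_j)$.
    \State Let $\ell_Y^{(j)}$ be the length of the partner of $Y$, or $|Y|$ if it has none.
  \EndFor
  \State For each run $Y$ of $y_1$ with $r\le|Y|<2r$, let $\hat a_Y$ be the integer nearest to $\frac1{p(M-1)}\sum_{j=2}^M\ell_Y^{(j)}$.
\EndFor
\State For each remaining run $Y$, let $\hat a_Y=|Y|$ if $|Y|<R/2$. Otherwise $|Y|>\delta^{-3}$, and let $\hat a_Y$ be the integer nearest to $|Y|/p$.
\State \textbf{Return} $g_Y=\big(\hat a_Y-\max(|Y|,R)\big)^+$ for all $Y$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

For the analysis, let $\xi_i=\ta_i-pa_i$. Bernstein's inequality gives
\begin{equation}\label{eq:noise}
\Pr\big[|\xi_i|>L\sqrt{1+\delta a_i}\big]\le2e^{-L}=2\delta^{100}.
\end{equation}
Run $i$ of $x$ is \emph{clean} in a trace if its first bit is retained, neither of its neighbors vanishes, and $|\xi_i|\le L\sqrt{1+\delta a_i}$. Its retained bits then form a run of the trace, which we also call the clean run $i$. All other runs, of $x$ or of the trace, are \emph{unclean}. Let $W$ be the total length of the unclean runs of $x$. Then $\E[W]\le4\delta n$, and the unclean runs of the trace have total length at most $W$. A clean run with $a_i\ge R/8$ has $\ta_i\ge\frac34a_i$.

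Fix a scale $r$ and a second trace $y'$, whose quantities we mark with primes. Let
\[
I=\{i:r/4\le a_i\le8r\},\qquad\text{so that}\quad |I|\le4n/r .
\]
Every clean run with $\ta_i\in[r/4,5r]$ has $i\in I$. For $i\in I$, the threshold in~\eqref{eq:noise} is at most $\tau/100$.

The cuts are chosen after looking at the traces. The next lemma shows that the resulting pairing is nevertheless close to a member of a small family that is fixed in advance.

\begin{lemma}\label{lem:pairings}
There is a family $\Pi$ of partial injections from $I$ to $I$, not depending on the traces, with $\tau^2\sqrt{|I|\ln|\Pi|}=O(\eta)$, and a random variable $F$ with $\tau^2\,\E[F]=O(\eta)$, such that the following hold.
\begin{enumerate}
\item For every choice of cuts there are $\pi\in\Pi$ and $I_0\subseteq I$ with $|I\setminus I_0|\le F$ such that, for all $i\in I_0$: run $i$ is clean in $y$; run $\pi(i)$, if defined, is clean in $y'$; and if run $i$ has a partner, then that partner is the clean run $\pi(i)$.
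\item For some choice of cuts, all but at most $F$ of the runs of $y$ with positive weight are clean runs $i\in I$ whose partner is the clean run $i$ of $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_i$ be the start of run $i$ in $x$. Take two nondecreasing integer sequences $(\alpha_b)$ and $(\alpha'_b)$ with $\alpha_0=\alpha'_0=0$ and $\alpha_{J+1}=\alpha'_{J+1}=n$. For $i,i'\in I$, set $\pi(i)=i'$ if for some $b$,
\[
s_i\in[\alpha_b,\alpha_{b+1}),\qquad s_{i'}\in[\alpha'_b,\alpha'_{b+1}),\qquad |(s_i-\alpha_b)-(s_{i'}-\alpha'_b)|\le r/20 .
\]
The starts of the runs in $I$ are at least $r/4$ apart, so $\pi$ is a partial injection. Let $\Pi$ consist of all these maps. Then $|\Pi|\le\binom{n+J}J^2$, so $\ln|\Pi|=O(J\ln S)=O(L^2\delta n/r^2)$; this also holds when $J=0$. The bound claimed for $\Pi$ follows from~\eqref{eq:budget}.

Let $N(s)$ and $N'(s)$ count the bits retained in $y$ and $y'$ among the first $s$ bits of $x$. An interval $(s,s+\ell]$ of $x$ with $\ell\le4S$ \emph{drifts} if $N(s+\ell)-N(s)$ or $N'(s+\ell)-N'(s)$ differs from $p\ell$ by more than $r/200$. Each of these counts has variance at most $4r^2/(10^6L)$. By Bernstein's inequality, an interval drifts with probability at most $4e^{-L}$. The number $V$ of drifting intervals therefore has $\E[V]\le16Sn\delta^{100}$. Put
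\[
F=8(W+W')/r+2SV .
\]
Then $\E[F]=O(\delta n/r)$, and the bound claimed for $F$ follows from~\eqref{eq:budget}.

Call $s$ \emph{steady} if no interval $(s,s+\ell]$ drifts. If $s$ is steady and one of the traces retains at most $2S$ bits of $(s,s+\ell]$, then $\ell<4S$. In that case both traces retain $p\ell\pm r/200$ of its bits.

For the first claim and $b\le J$, let $\alpha_b$ be the least $s$ with $N(s)\ge bS$, or $n$ if there is none. Let $\alpha'_b$ be the least $s$ with $N'(s)\ge P_b$, and let $\pi$ be the map defined by these two sequences. Discard those $i\in I$ that are unclean in $y$, those for which $\pi(i)$ is unclean in $y'$, and those with an unclean partner. This discards at most $(4W+8W')/r$ indices.

Suppose that a remaining run $i$, in block $b$, has the clean run $i'$ as its partner. Their starts in the traces are $N(s_i)$ and $N'(s_{i'})$. So $s_i\in[\alpha_b,\alpha_{b+1})$ and $s_{i'}\in[\alpha'_b,\alpha'_{b+1})$, and we have $N(\alpha_b)=bS$ and $N'(\alpha'_b)=P_b$. If both $\alpha_b$ and $\alpha'_b$ are steady, then
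\[
p\,|(s_i-\alpha_b)-(s_{i'}-\alpha'_b)|\le\frac r{100}+2\cdot\frac r{200},
\]
and so $i'=\pi(i)$. Otherwise we discard $i$. The blocks concerned have $\alpha_b<\alpha_{b+1}$ and $\alpha'_b<\alpha'_{b+1}$, so each drifting interval is responsible for at most two of them. Each block has at most $S$ runs, so this discards at most $2SV$ further indices.

For the second claim, keep $(\alpha_b)$ and choose $P_b=N'(\alpha_b)$. All but at most $F$ runs of positive weight are runs $i\in I$ that are clean in both traces and lie in a block $b$ with $\alpha_b$ steady. For such a run, $N(s_i)-bS$ and $N'(s_i)-P_b$ are both within $r/200$ of $p(s_i-\alpha_b)$. Its first bit is retained in $y'$, so $P_b\le N'(s_i)<N'(s_i+1)\le P_{b+1}$. Finally, $|\ta_i-\ta'_i|\le\tau/50$. Hence its partner is the clean run $i$.
\end{proof}

We recall a standard consequence of Hoeffding's lemma.

\begin{fact}\label{fact:max}
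Suppose that each of the random variables $T_1,\dots,T_K$ is a sum of at most $m$ independent mean-zero terms of absolute value at most $B$. Then $\E[\max_jT_j]\le B\sqrt{2m\ln K}$.
\end{fact}

Now take the cuts of minimum cost, and let $\hat\pi$ and $I_0$ be given by Lemma~\ref{lem:pairings}(1). Let $G$ be the set of runs $i$ that are clean in $y$ and have $r\le\ta_i<2r$. These satisfy $r\le a_i\le3r$. For $i\in G$, let $\ell_i$ be the length of the partner of run $i$, or $\ta_i$ if there is none. Let $\zeta'_i$ be $\xi'_i$ clipped to $[-\tau/100,\tau/100]$, with the convention that $\zeta'_{\pi(i)}=0$ when $\pi(i)$ is undefined.

The following lemma says that, up to a small total error, $\ell_i$ is the desired value $pa_i$ plus the noise of some run of $y'$.

\begin{lemma}\label{lem:residual}
$\E\big[\sum_{i\in G}(\ell_i-pa_i-\zeta'_{\hat\pi(i)})^2\big]=O(\eta)$.
\end{lemma}

\begin{proof}
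For $\pi\in\Pi$ and $i\in I$, define
\[
K_i(\pi)=\min\{(\ta_i-\ta'_{\pi(i)})^2,\tau^2\},\qquad\Delta_i(\pi)=\min\{|a_i-a_{\pi(i)}|,2\tau\},
\]
with $K_i(\pi)=\tau^2$ and $\Delta_i(\pi)=2\tau$ if $\pi(i)$ is undefined. We claim that for fixed $\pi$,
\begin{equation}\label{eq:gap}
\E[K_i(\pi)]\ge2p\delta a_i+\Delta_i(\pi)^2/32-\delta^{50}.
\end{equation}
Write $\Delta=\Delta_i(\pi)$. The right side is always at most $\tau^2/1000+\tau^2/8<\tau^2/5$, so we may assume that $\pi(i)$ is defined. By~\eqref{eq:noise}, $|\ta_i-\ta'_{\pi(i)}|$ is within $\tau/50$ of $p|a_i-a_{\pi(i)}|$, except with probability $4\delta^{100}$. If $\Delta\ge\tau/2$, this gives $\E[K_i(\pi)]\ge\tau^2/5$. If $\Delta<\tau/2$, it shows that truncating at $\tau^2$ lowers the mean by at most $(8r)^2\cdot4\delta^{100}\le\delta^{50}$. In this case the untruncated mean is
\[
p^2\Delta^2+p\delta(a_i+a_{\pi(i)})\ge2p\delta a_i+p^2\Delta^2-\delta\Delta\ge2p\delta a_i+\Delta^2/2,
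\]
because $\Delta$ is an integer. This proves~\eqref{eq:gap}.

Put $\omega_i=\omega(a_i)$, which is not random. For fixed $\pi$, the variables $K_i(\pi)$ are independent, since $\pi$ is injective. Apply Fact~\ref{fact:max} to the sums $\sum_{i\in I}\omega_i(\E[K_i(\pi)]-K_i(\pi))$ for $\pi\in\Pi$. Together with~\eqref{eq:gap} and Lemma~\ref{lem:pairings}, this yields
\begin{equation}\label{eq:uniform}
\E\Big[\sum_{i\in I}\omega_iK_i(\hat\pi)\Big]\ge2p\delta\sum_{i\in I}\omega_ia_i+\frac1{32}\,\E\Big[\sum_{i\in I}\omega_i\Delta_i(\hat\pi)^2\Big]-O(\eta).
\end{equation}

We next bound the minimum cost from both sides. For clean $i\in I$ we have $|\omega(\ta_i)-\omega_i|=O(\delta+\tau/r)$. By~\eqref{eq:budget}, replacing these weights by $\omega_i$ changes the cost of any cuts by $O(\eta)$. By Lemma~\ref{lem:pairings}(2), the minimum cost is therefore at most
\[
\sum_{i\in I}\omega_i(\ta_i-\ta'_i)^2+\tau^2F+O(\eta),
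\]
which has mean $2p\delta\sum_{i\in I}\omega_ia_i+O(\eta)$. Let $U\subseteq I_0$ be the set of runs in $I_0$ without a partner. By Lemma~\ref{lem:pairings}(1), the minimum cost is at least
\[
\sum_{i\in I}\omega_iK_i(\hat\pi)+\sum_{i\in U}\omega_i\big(\tau^2-K_i(\hat\pi)\big)-\tau^2F-O(\eta).
\]
Comparing the two bounds and using~\eqref{eq:uniform}, we obtain
\[
\E\Big[\sum_{i\in I}\omega_i\Delta_i(\hat\pi)^2+\sum_{i\in U}\omega_i\big(\tau^2-K_i(\hat\pi)\big)\Big]=O(\eta).
\]
For $i\in I_0$, cleanness gives $K_i(\hat\pi)\le(\Delta_i(\hat\pi)+\tau/50)^2\le2\Delta_i(\hat\pi)^2+\tau^2/2$. Equivalently, $\tau^2\le2(\tau^2-K_i(\hat\pi))+4\Delta_i(\hat\pi)^2$. Hence also $\E[\tau^2\sum_{i\in U}\omega_i]=O(\eta)$.

Finally, $\omega_i=1$ for $i\in G$. If $i\in G\cap I_0$ has a partner, then $\ell_i=pa_{\hat\pi(i)}+\zeta'_{\hat\pi(i)}$ and $|a_i-a_{\hat\pi(i)}|\le2\tau$. Its term in the statement is thus at most $\Delta_i(\hat\pi)^2$. Every other term is at most $4\tau^2$, and there are at most $F+|U\cap G|$ of them.
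\end{proof}

\begin{theorem}[Fine Estimation]\label{thm:fine}
The output of Algorithm~\ref{alg:fine} satisfies
\[
\E\Big[\sum_i|g_i-h_i|\Big]=O(\delta n/M+L\eta).
\]
\end{theorem}

\begin{proof}
We begin with the runs that are unclean in $y_1$. At every scale we have $\ell^{(j)}_Y\le|Y|+\tau$. It follows that $g_Y=O(L/R)\cdot|Y|$ for every run $Y$ of $y_1$. So the unclean runs contribute $O(LW/R)$ to $\sum_ig_i$, which has mean $O(\eta)$. Moreover, $h_i\le d_i$, and $h_i=0$ unless $a_i>R$. Going through the three ways of being unclean, their expected contribution to $\sum_ih_i$ is at most
\[
\sum_{i:\,a_i>R}\big(\delta(1+\delta a_i)+2\delta\cdot\delta a_i+2\delta^{100}a_i\big)=O(\delta n/R)=O(\eta).
\]

For a clean run $i$, write $\hat a_i$ for its estimate. Then $|g_i-h_i|\le|\hat a_i-a_i|$. If $\ta_i<R/2$, then $a_i\le R$ and $g_i=h_i=0$. If run $i$ is too long for every scale, then $a_i>\delta^{-3}$ and $|\hat a_i-a_i|\le2|\xi_i|/p$. This has mean at most $3\sqrt{\delta a_i}\le3\delta^2a_i$, so these runs contribute $O(\delta^2n)$ in total.

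It remains to treat the set $G$ at each scale $r$. Let $\hat\pi_j$ and $\zeta^{(j)}$ be the pairing and the clipped noise for the trace $y_j$. If a real number is at distance $s$ from an integer $a$, then its nearest integer is at distance at most $4s^2$ from $a$. Combining this with convexity and Lemma~\ref{lem:residual},
\[
\E\Big[\sum_{i\in G}|\hat a_i-a_i|\Big]\le O(\eta)+\frac{O(1)}{M^2}\sum_{j,j'=2}^M\E\Big[\sum_{i\in I}\zeta^{(j)}_{\hat\pi_j(i)}\zeta^{(j')}_{\hat\pi_{j'}(i)}\Big].
\]
Here we enlarged $G$ to $I$ before expanding the square of the average noise.

If $j=j'$, injectivity bounds the inner sum by $\sum_{i\in I}(\zeta_i^{(j)})^2$, whose mean is at most $\delta\sum_{i\in I}a_i$. If $j\ne j'$, we bound it by its maximum over all pairs $(\pi,\pi')\in\Pi^2$ in place of $(\hat\pi_j,\hat\pi_{j'})$. For a fixed pair, the summands are independent and bounded by $\tau^2$. By~\eqref{eq:noise}, their means are at most $\delta^{50}$ in absolute value. Fact~\ref{fact:max} and Lemma~\ref{lem:pairings} then bound the expected maximum by $O(\eta)$.

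Scale $r$ therefore contributes $O\big(\eta+\frac\delta M\sum_{i\in I}a_i\big)$. There are $O(L)$ scales, and each run belongs to $I$ for at most six of them. Summing gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\delta\le c_0$, $5\le q\le\delta^{-1/10}$ and $M\ge k$. We pass the output of Algorithm~\ref{alg:fine} to Algorithm~\ref{alg:coarse}. This takes time $M\cdot n^{O(k)}$, and by Theorems~\ref{thm:coarse} and~\ref{thm:fine},
\[
\E[\ED(\hat x,x)]=O\big(\delta n/M+q^6\delta^2\log^4(1/\delta)\,n\big).
\]

For the second assertion, take $q=\delta^{-\gamma/10}$. Then $k=\lceil80/\gamma\rceil$ and $q^6\log^4(1/\delta)=O_\gamma(\delta^{-\gamma})$. If $M<k$, $q<5$ or $\delta>c_0$, we return $y_1$ instead. In these cases $M$ or $1/\delta$ is $O_\gamma(1)$, so the error $\delta n$ is within the claimed bound.

For the first assertion, suppose that $\delta\le c_0$ and $M\ge\delta^{-1/2}$. Take $q=5$, for which $k\le L\le M$. In all other cases, use the second assertion with $\gamma=1/2$.
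\end{proof}

\section{Lower Bound}\label{sec:lower}

The hard instances consist of many copies of the familiar problem of estimating the length of one long run. Some care is needed because edit distance permits shifts.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lceil50M/\delta\rceil$ and $t=\lfloor n/(2r)\rfloor\ge1$, so that $t=\Omega(\delta n/M)$. For $b\in\{0,1\}^t$, let $x_b$ be the string
\[
0^{r+b_1}1^{r-b_1}\cdots0^{r+b_t}1^{r-b_t},
\]
padded to length $n$ with zeros. Choose $b$ uniformly at random, and reveal to the algorithm how many bits of each run are retained in each trace. This information determines the traces, and it consists of independent observations about the $t$ coordinates of $b$.

The likelihood ratio of $\Bin(a-1,p)$ to $\Bin(a,p)$ at the value $a-d$ is $d/(a\delta)$. So their $\chi^2$-divergence is $p/(a\delta)$, and their Kullback--Leibler divergence is at most $1/(r\delta)$ when $a\ge r$. Each $b_i$ affects two runs. By Pinsker's inequality, the observations under $b_i=0$ and $b_i=1$ have total variation distance at most $2\sqrt{M/(2r\delta)}\le1/5$. The largest posterior probability of a vector $b$ therefore has expectation at most $(3/5)^t$.

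Fix a small absolute constant $c>0$, and list all $b$ with $\ED(\hat x,x_b)\le ct$. Any two listed strings are within distance $2ct$, and removing their common padding does not change their distance. One insertion or deletion of a bit changes the sequence of run lengths by at most four insertions and deletions of entries. The two sequences of run lengths each have $2t$ entries from $\{r-1,r,r+1\}$, so they differ by at most $4ct$ deletions and equally many insertions. The list thus has size at most
\[
\sum_{s\le4ct}\binom{2t}s^23^s\le2^{4t\,\mathsf H(2c)}\,3^{4ct}\le2^{t/4},
\]
where $\mathsf H$ is the binary entropy function and $c$ is small enough. The true $b$ is on the list with probability at most $(2^{1/4}\cdot3/5)^t<3/4$. Hence the expected error is at least $ct/4$ for a random $b$, and therefore for some fixed $b$.
\end{proof}

\end{document}
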